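\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Psd}{\mathrm{Psd}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\PPT}{\mathrm{PPT}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Only two mapping cones determine their operator system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnston and St{\o}rmer showed that every mapping cone on $M_n$ comes from a
super-homogeneous operator system, and asserted that this system is unique. We
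prove that uniqueness holds for exactly two cones: the completely positive and
the completely copositive maps. Every other mapping cone comes from continuum
many non-isomorphic super-homogeneous systems, none of which is determined by
finitely many matrix levels. For $n\ge3$ we prove more: $M_n$ and its opposite
are the only super-homogeneous systems that are exact and have the lifting
property. Without any homogeneity assumption, and for all $n\ge2$, no system
whose positive elements are all PPT has both properties. In particular
$\mathrm{OMAX}_r(M_n)$ is not exact and $\mathrm{OMIN}_r(M_n)$ fails the
lifting property whenever $1\le r<n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$. A \emph{system} on $M_n$ is a sequence $C=(C_m)_{m\ge1}$ of
closed convex cones of Hermitian matrices, $C_m\subseteq M_m\otimes M_n$, such
that $C_1=M_n^+$ and $(A\otimes I)C_m(A\otimes I)^*\subseteq C_l$ for all
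$A\in M_{l,m}$. It is an abstract operator system with unit $I$. For $g\in M_n$
write
\[ X^g=(I\otimes g)X(I\otimes g)^*. \]
The system is \emph{super-homogeneous} if each $C_m$ is invariant under all maps
$X\mapsto X^g$.

Let $\Gamma$ denote transposition of the factor $M_n$. The system $\Psd$ of
positive semidefinite matrices and its partial transpose $\Psd^\Gamma$ will be
called the two \emph{standard} systems. Other super-homogeneous examples are the
separable matrices $\Sep$, the system $\PPT=\Psd\cap\Psd^\Gamma$, the
decomposable matrices $\Dec=\Psd+\Psd^\Gamma$, the $r$-block-positive matrices
$\mathrm{OMIN}_r(M_n)$, and the matrices $\mathrm{OMAX}_r(M_n)$ of Schmidt number
at most $r$ \cite{JKPP}. A system is \emph{$k$-subhomogeneous} if it has a unital
complete order embedding into $M_k(\mathcal A)$ for a commutative
$C^*$-algebra $\mathcal A$, and \emph{subhomogeneous} if this holds for some $k$.

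A \emph{mapping cone} is a nonzero closed convex cone $\mathcal K$ of positive
maps on $M_n$ that is stable under composition on either side with completely
positive (cp) maps. We say that $C$ \emph{represents} $\mathcal K$ if $C_n$ is
the cone of Choi matrices of $\mathcal K$. Equivalently, $\mathcal K$ is the cone
of cp maps from $\Psd$ to $C$.

\subsection*{Previous results}
Johnston and St{\o}rmer \cite[Corollary 8]{JS} proved that the mapping cones are
exactly the cones represented by super-homogeneous systems. They also asserted
that the representing system is unique. That assertion rests on the case $m>n$ of
\cite[Proposition 3]{JS} and is false in general. On $M_2$ the systems $\Sep$ and
$\PPT$ agree at levels $m\le3$ \cite{HHH} but not at level $4$ \cite{Ho}.
Dannem\"uller and Netzer \cite{DN} use this example to show that $\Sep$ is not
$3$-subhomogeneous.

It follows from the work of Xhabli \cite{Xh} and \cite[Theorem 4.1]{DN} that $C$
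is determined by its first $k$ levels exactly when $C$ and its dual $C^*$ are both
$k$-subhomogeneous. The strongest results we know on when this happens over
$M_n^+$ concern individual systems. Berger and Netzer \cite{BN} proved that $\Sep$
and $\Dec$ have no finite-dimensional realization. Netzer \cite{Ne} proved that
$\Sep$ is not subhomogeneous for any $n\ge2$, answering a question of \cite{DN}.

\subsection*{New results}
We settle the question for all super-homogeneous systems.

\begin{mthm}\label{A}
Let $n\ge2$ and let $C$ be a non-standard super-homogeneous system on $M_n$.
\begin{enumerate}
\item $C$ and $C^*$ are not both subhomogeneous.
\item For every $k$ there are continuum many pairwise non-isomorphic
super-homogeneous systems that agree with $C$ at levels $1,\dots,k$.
\end{enumerate}
\end{mthm}

This gives the sharp form of the Johnston--St{\o}rmer theorem.

\begin{mcor}\label{B}
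The completely positive maps and the completely copositive maps on $M_n$ are each
represented by exactly one system. Every other mapping cone on $M_n$ is
represented by continuum many pairwise non-isomorphic super-homogeneous systems.
\end{mcor}

Subhomogeneous systems are exact, and $C$ has the lifting property if and only if
$C^*$ is exact. So for $n\ge3$ the next theorem strengthens Theorem~\ref{A}(1).

\begin{mthm}\label{Cthm}
Let $n\ge3$. A super-homogeneous system on $M_n$ is exact and has the lifting
property if and only if it is standard.
\end{mthm}

\begin{mthm}\label{D}
Let $n\ge2$ and let $C$ be any system on $M_n$ with $C\subseteq\PPT$ or
$C\supseteq\Dec$. Then $C$ cannot both be exact and have the lifting property.
\end{mthm}

\begin{mcor}\label{E}
For $1\le r<n$, the systems $\mathrm{OMAX}_r(M_n)$ and $\Dec$ are not exact, and
the systems $\mathrm{OMIN}_r(M_n)$ and $\PPT$ fail the lifting property.
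\end{mcor}

Since $\Sep=\mathrm{OMAX}_1(M_n)$, Corollary~\ref{E} strengthens the results of
\cite{BN,Ne} quoted above. Theorems \ref{Cthm} and \ref{D} also have a
quantitative meaning. By \cite{ADMPR}, which builds on \cite{PP}, a
finite-dimensional system $C$ that fails exactness or the lifting property
satisfies
\[ \inf_k\|\mathrm{id}:\mathrm{OMIN}_k(C)\to\mathrm{OMAX}_k(C)\|_{cb}>1 . \]
So its finite levels do not determine it even approximately. We do not know
whether Theorem~\ref{Cthm} holds for $n=2$.

The main tool is the inequality of Lemma~\ref{star}. It is an order-theoretic
relative of the Grothendieck theorems for exact operator spaces of Junge--Pisier
\cite{JP} and Pisier--Shlyakhtenko \cite{PS}. Its proof combines Wassermann's use
of residual finiteness \cite{Wa} with an estimate on trees in the spirit of
Haagerup--Pisier \cite{HP}.

\section{Conventions}

Inner products are linear in the second variable, $\bar X$ is the entrywise
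conjugate of $X$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The entries of
$X\in M_m\otimes M_n$ are $X_{pa,qb}$, where $p,q\le m$ and $a,b\le n$. A map on
$M_n$ is applied to $X$ block by block. Every system contains $\Sep$ and consists
of block-positive matrices, and $I$ is an interior point of $\Sep_m$.

We regard $M_2$ as the upper left corner of $M_n$. Its unit is $P$ and its Pauli
matrices are $\sigma_1,\sigma_2,\sigma_3$, with $i\sigma_2=e_{12}-e_{21}$. Put
$E_r=\sum_{a,b\le r}e_{ab}\otimes e_{ab}$. A system containing $E_n$ contains
$\Psd$. For $0\le t\le1$ put
\[
L_t=(1-t)E_2+tE_2^\Gamma,\qquad
\Theta_t=\begin{pmatrix}
e_{11}&(1-t)e_{12}&te_{21}\\ (1-t)e_{21}&(1-t)e_{22}&0\\ te_{12}&0&te_{22}
\end{pmatrix}.
\]
Since $\Theta_0\ge0$ and $\Theta_1^\Gamma\ge0$, we have $\Theta_t\in\Dec_3$.

We use the bilinear pairing $(X,Y)=\Tr(XY^T)$. The dual cones $C_m^*$ form a
system $C^*$ on $M_n$, which is the usual dual operator system. We have
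$C^{**}=C$, $\Psd^*=\Psd$ and $(C^\Gamma)^*=(C^*)^\Gamma$. Transposition is an
isomorphism $C\cong C^\Gamma$. If $C$ is super-homogeneous, so are $C^*$ and
$C^\Gamma$.

Given $\phi:M_n\to B(\cH)$ and vectors $u_1,\dots,u_m\in\cH$,
$x_1,\dots,x_n\in\C^n$, define $\phi[u;x]\in M_m\otimes M_n$ by
\[ \phi[u;x]_{pa,qb}=\ip{u_p}{\phi(x_ax_b^*)u_q}. \]
Vectors $x_a$ that are not listed are taken to be $0$. If $g$ has columns $x_a$,
then $(X,\phi[u;x])=\ip{u}{\phi(X^g)u}$. Hence
\begin{equation}\label{sample}
C\text{ super-homogeneous and }\phi\text{ cp on }C
\quad\Longrightarrow\quad \phi[u;x]\in C_m^* .
\end{equation}

We use the following known facts.
\begin{itemize}
\item[(F1)] If $C$ is exact and $\mathcal B\to\mathcal A$ is a surjective
$*$-homomorphism of unital $C^*$-algebras, then for each positive
$X\in M_m(C\otimes_{\min}\mathcal A)$ and each $\eps>0$, the element $X+\eps1$ has
a positive preimage in $M_m(C\otimes_{\min}\mathcal B)$. This is immediate from
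the definition of exactness in \cite{KPTT}. Subsystems of nuclear $C^*$-algebras
are exact \cite{KPTT}, so subhomogeneous systems are exact.
\item[(F2)] $C$ has the lifting property if and only if $C^*$ is exact \cite{Ka}.
\item[(F3)] The cones
$C^{[k]}_m=\{X=X^*:(A\otimes I)X(A\otimes I)^*\in C_k\text{ for all }A\in M_{k,m}\}$
form the largest system that agrees with $C$ up to level $k$. The system $C$ is
$k$-subhomogeneous if and only if $C=C^{[k]}$, if and only if the direct sum of
all unital cp (ucp) maps $C\to M_k$ is a complete order embedding
\cite{Xh}, \cite[Proposition 3.1 and Theorem 4.1]{DN}.
\end{itemize}
For brevity, call $C$ \emph{tame} if $C$ and $C^*$ are both exact. By (F2) this
means that $C$ is exact and has the lifting property. If $C$ is tame, so are $C^*$
and $C^\Gamma$.

\section{An inequality for tame systems}

Let $\lambda$ be the left regular representation of a finitely generated free
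group $\F$.

\begin{lemma}\label{pair}
Let $C$ be tame. Let $X=\sum_hX_h\otimes\lambda(h)$ and
$Y=\sum_hY_h\otimes\lambda(h)$ be finite sums that are positive in
$M_m(C^*\otimes_{\min}\mathrm C_r^*(\F))$ and in
$M_m(C\otimes_{\min}\mathrm C_r^*(\F))$ respectively. Then $\sum_h(X_h,Y_h)\ge0$.
\end{lemma}

\begin{proof}
By (F1), $X+\eps1$ and $Y+\eps1$ have positive preimages
$\sum_\alpha e_\alpha\otimes b_\alpha$ and $\sum_\alpha e_\alpha\otimes b'_\alpha$.
Here $e_\alpha$ runs over the matrix units of $M_m\otimes M_n$, and
$b_\alpha,b'_\alpha$ lie in the full group algebra $\mathrm C^*(\F)$.

Choose decreasing normal subgroups of $\F$, of finite indices $d_l$, with trivial
intersection. Let $\tau_l$ be the regular representations of the quotients by
permutation matrices. Applying $\tau_l$ to the two preimages gives elements of
$C^*_{md_l}$ and $C_{md_l}$. Their pairing is nonnegative, so
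\[ \sum_\alpha\beta_l(b_\alpha,b'_\alpha)\ge0,\qquad\text{where }
\beta_l(b,b')=d_l^{-1}\Tr\big(\tau_l(b)\tau_l(b')^T\big). \]
Let $\beta(b,b')=\sum_h(\lambda(b)\delta_e)(h)\,(\lambda(b')\delta_e)(h)$. The
bilinear forms $\beta_l$ and $\beta$ have norm at most $1$, and $\beta_l\to\beta$
on pairs of group elements. Hence $\beta_l\to\beta$ pointwise. Let $l\to\infty$
and then $\eps\to0$.
\end{proof}

Let $V=V_1\sqcup V_2$ with $|V_1|=|V_2|=N$. Write $v\sim w$ if $v$ and $w$ lie on
different sides.

\begin{lemma}\label{star}
Let $C$ be tame and let $\pi:C\to B(\cH)$ be a unital complete order embedding.
Let $D_v,F_v$ $(v\in V)$ and $Z_{vw}=Z_{wv}^*$ $(v\sim w)$ be elements of
$M_d\otimes M_n$, and let $K>0$, such that
\begin{equation}\label{links}
\begin{pmatrix}D_v&Z_{vw}\\ Z_{wv}&D_w\end{pmatrix}\in C^*_{2d},\qquad
\pi(F_v)\ge1,\qquad (F_v,D_v)\le K .
\end{equation}
Let $G_{vw}=G_{wv}^*\in M_d\otimes M_n$ satisfy $(G_{vw},Z_{vw})\ge\gamma>0$, and
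put $b_{vw}=\pi(F_v)^{-1/2}\pi(G_{vw})\pi(F_w)^{-1/2}$. Then
\[ R:=\max_{v\in V}\Big\|\frac1N\sum_{w\sim v}b_{vw}b_{vw}^*\Big\|^{1/2}
\ \ge\ \frac{\gamma}{4K}. \]
\end{lemma}

\begin{proof}
Consider any family $A_v=A_v^*$, $B_{vw}=B_{wv}^*$ in $M_d\otimes M_n$. Its
\emph{star at $v$} is the block matrix indexed by $\{v\}\cup\{w:w\sim v\}$ that
has diagonal blocks $A_v,A_w$, the blocks $B_{vw},B_{wv}$ in the row and column of
$v$, and zeros elsewhere. Let $\F$ be free on generators $s_{vw}$
($v\in V_1$, $w\in V_2$), set $s_{wv}=s_{vw}^{-1}$, and put
\[ T(A,B)=2\sum_ve_{vv}\otimes A_v\otimes1
+\sum_{v\sim w}e_{vw}\otimes B_{vw}\otimes\lambda(s_{vw}). \]
The second sum is over ordered pairs.

We claim that if all the stars lie in a system $S$, then $T(A,B)$ is positive over
$S\otimes_{\min}\mathrm C_r^*(\F)$. Represent $S$ on a Hilbert space. Then
$T(A,B)$ is an operator matrix indexed by $V\times\F$. Its off-diagonal entries
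are supported on the graph that joins $(w,h)$ to $(v,s_{vw}h)$ for $v\sim w$. This
graph is a forest, because a non-backtracking path spells a reduced word. Choose a
root in each component. At each vertex $(v,h)$ take the principal submatrix of the
star at $v$ that corresponds to this vertex and its children. These submatrices
are positive. Together they use each edge once, each root once, and each other
vertex twice. Since $A_v\ge0$, the quadratic form of $T(A,B)$ is nonnegative on
finitely supported vectors. This proves the claim.

The stars of $(D,N^{-1/2}Z)$ lie in $C^*$: conjugate the matrices in
\eqref{links} by $\diag(N^{-1/2},1)$ and add over $w$. The stars of
$(F,-R^{-1}N^{-1/2}G)$ lie in $C$, because each row
$R^{-1}N^{-1/2}(b_{vw})_{w\sim v}$ is a contraction. (Here $R>0$ since
$G_{vw}\ne0$.) Lemma~\ref{pair}, applied to the two resulting elements, gives
\[ 0\le4\sum_v(F_v,D_v)-\frac1{RN}\sum_{v\sim w}(G_{vw},Z_{vw})
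\le 8NK-\frac{2N\gamma}{R}.\qedhere \]
\end{proof}

\begin{cor}\label{avg}
Let $C$ and $\pi$ be as above. Assume \eqref{links} and $\|Z_{vw}\|_2\ge1$ for all
$v\sim w$. Then for $i=1$ or $i=2$,
\[ \Big\|\frac1N\sum_{w\in V_i}\pi(F_w)^{-1}\Big\|\ge(4Kdn)^{-2}. \]
\end{cor}

\begin{proof}
Take $G_{vw}=\bar Z_{vw}/\|Z_{vw}\|_2$ and $\gamma=1$. Let $T_\alpha$ be the images
under $\pi$ of the $d^2n^2$ matrix units of $M_d\otimes M_n$. They are
contractions, since a unital positive map on $M_n$ has norm $1$. As
$\|G_{vw}\|_2=1$, the Cauchy--Schwarz inequality gives
$\pi(G_{vw})Q\pi(G_{vw})^*\le\sum_\alpha T_\alpha QT_\alpha^*$ for every $Q\ge0$.
Hence $R^2\le d^2n^2\max_i\|N^{-1}\sum_{w\in V_i}\pi(F_w)^{-1}\|$.
\end{proof}

\section{Proof of Theorem \ref{D}}

We apply Corollary~\ref{avg} to two families of parallel circles on the Bloch
sphere. Each circle of one family meets each circle of the other.

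\begin{lemma}\label{circle}
There is $\kappa=\kappa(n)>0$ with the following property. Let $C$ be a tame
system on $M_n$, let $0\le t\le1$ and $\rho>0$. If $\Theta_t^g+\rho I\in C_3$ for
all contractions $g\in M_2$, then $\rho\ge\kappa\,t(1-t)$.
\end{lemma}

\begin{proof}
Assume $0<t<1$, and let $\pi:C\to B(\cH)$ be a unital complete order embedding.

\emph{Step 1: an operator inequality.} Fix a contraction $g\in M_2$ and put
$\psi(a)=\pi(gag^*)$, so that $\psi(\Theta_t)\ge-\rho$. For
$u=(u_1,u_2)\in\cH^2$ and $y\in\cH$, the quadratic form of $\psi(\Theta_t)$ at the
vector $(u_1,\,u_2+ty,\,u_2-(1-t)y)$ equals
\[ \ip{u}{\psi(L_t)u}+t(1-t)\big(2\operatorname{Re}\ip{u_1}{i\psi(\sigma_2)y}
+\ip{y}{\psi(e_{22})y}\big). \]
Take $y=i\psi(\sigma_2)u_1$. Then $\|y\|\le\|u_1\|$, so the vector has squared
norm at most $5\|u\|^2$. Since $\psi(e_{22})\le1$, we obtain
\[ \ip{u}{\psi(L_t)u}+5\rho\|u\|^2\ge t(1-t)\|\psi(\sigma_2)u_1\|^2 . \]
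The matrix $L_t$ is invariant under conjugation by $\sigma_1\otimes\sigma_1$.
Replacing $g$ by $g\sigma_1$ therefore gives the same inequality with $u_2$ on the
right. Averaging the two,
\begin{equation}\label{gap}
\pi(L_t^g)+5\rho\ge\tfrac12t(1-t)\,I_2\otimes\pi(g\sigma_2g^*)^2 .
\end{equation}

\emph{Step 2: the matrices $F_v$.} On each of $V_1,V_2$ let $s_v$ run through
$j/(2N)$, $1\le j\le N$. Choose unitaries $U_v\in M_2$ such that
$\omega_v:=U_v\sigma_2U_v^*$ equals $\sigma_i$ for $v\in V_i$. Put
\[ g_v=U_v\big((P+s_v\sigma_2)/2\big)^{1/2},\qquad h_v=(g_v^*)^{-1}\in M_2 . \]
Then $\|g_v\|\le1$, $\|h_v\|\le2$ and $g_v\sigma_2g_v^*=(\omega_v+s_vP)/2$. Set
\[ M=\frac{t(1-t)}{16\rho},\qquad
F_v=6I+\rho^{-1}L_t^{g_v}+M\,I_2\otimes(I-P). \]
Use \eqref{gap}, the inequality $(a+b)^2\le2a^2+2b^2$ for self-adjoint $a,b$, and
$2s_v^2\le1$. Suppressing the factor $I_2$, we get
\begin{equation}\label{Flow}
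\pi(F_v)\ge1+2M\pi(\omega_v+s_vP)^2+M\pi(I-P)\ge1+M(\pi(\omega_v)+s_v)^2 .
\end{equation}

\emph{Step 3: the matrices $D_v$ and $Z_{vw}$.} Let
$r(\theta)=(\cos\theta,\sin\theta)^T$, let
$r^\perp(\theta)=(-\sin\theta,\cos\theta)^T$, and let
$z(\theta)=r^\perp(\theta)\otimes r(\theta)$. Let $D$ be the sum of $zz^*$ over
the three angles $\theta$, $\theta+60^\circ$, $\theta+120^\circ$. The entries of
$z(\theta)z(\theta)^*$ are linear combinations of
$1,e^{\pm2i\theta},e^{\pm4i\theta}$, so $D$ does not depend on $\theta$. Thus
$D-z(\theta)z(\theta)^*$ is separable for every $\theta$. Also $\Tr D=3$ and
$\Tr(L_tD)=0$. Put $D_v=\overline{D^{h_v}}$. Then
\[ (F_v,D_v)=\Tr(F_vD^{h_v})=6\Tr D^{h_v}\le72 . \]

Let $v\in V_1$ and $w\in V_2$. Since $s_v^2+s_w^2\le1$, there is a unit vector
$\zeta\in\C^2$ with $\zeta^*\sigma_1\zeta=-s_v$ and $\zeta^*\sigma_2\zeta=-s_w$.
Both $x=g_v^*\zeta$ and $x=g_w^*\zeta$ satisfy $x^*\sigma_2x=0$, so both are
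multiples of real vectors. Hence $h_vr(\theta)$ and $h_wr(\theta')$ are multiples
of $\zeta$ for some $\theta,\theta'$. Put $z_1=(I\otimes h_v)z(\theta)$,
$z_2=(I\otimes h_w)z(\theta')$ and $Z_{vw}=\overline{z_1z_2^*}$. Then
$z_1\oplus z_2\in\C^4\otimes\C^n$ is a product vector. It follows that the block
matrix in \eqref{links} is separable, so it lies in $C^*_4$. Moreover
$\|Z_{vw}\|_2=\|z_1\|\|z_2\|\ge1$.

\emph{Step 4.} On each side $\omega_v$ is constant. Corollary~\ref{avg},
inequality \eqref{Flow} and the spectral theorem give
\[ (576n)^{-2}\le\sup_{a\in\mathbb R}\frac1N\sum_{j=1}^N\frac1{1+M(a+j/(2N))^2}
\le\frac2N+2\int_{\mathbb R}\frac{ds}{1+Ms^2}\le\frac2N+\frac7{\sqrt M}. \]
Letting $N\to\infty$ bounds $M$ in terms of $n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $C\supseteq\Dec$, then $\Theta_{1/2}^g+\rho I\in C_3$ for all $g$ and all
$\rho>0$. By Lemma~\ref{circle}, $C$ is not tame. If $C\subseteq\PPT$, apply this
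to $C^*\supseteq\Dec$.
\end{proof}

\section{Proof of Theorem \ref{Cthm}}

Say that $C$ has \emph{many zeros} if there are a cp map $\phi:C\to B(\cH)$ with
$\cH$ separable, and a two-dimensional subspace $\mathcal L\subseteq\C^n$ with
orthogonal projection $P_{\mathcal L}$, such that the following holds. For
uncountably many pairwise non-parallel unit vectors $x\in\mathcal L$ there is
$u_x\in\cH$ with
\[ \phi(xx^*)u_x=0,\qquad \phi(P_{\mathcal L})u_x\ne0 . \]

\begin{lemma}\label{edge}
Let $n\ge2$ and let $C$ be super-homogeneous. If $C$ and $C^*$ both have many
zeros, then $C_2\cap C_2^*$ contains $E_2$ or $E_2^\Gamma$.
\end{lemma}

\begin{proof}
Take $\phi$, $\mathcal L$ and $u_x$ for $C$, normalized so that the vectors
$\phi(P_{\mathcal L})^{1/2}u_x$ have norm $1$. Let $\eps>0$. Since $\cH$ is
separable, there are non-parallel $x_1,x_2$ such that $u_1:=u_{x_2}$ and
$u_2:=u_{x_1}$ satisfy $|\ip{u_1}{\phi(P_{\mathcal L})u_2}|>1-\eps$. Put
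$c=x_1^*x_2$ and $\gamma=1-|c|^2>0$.

The state $\ip{u_1}{\phi(\cdot)u_1}$ of $B(\mathcal L)$ vanishes on $x_2x_2^*$, so
it is the vector state of a unit vector orthogonal to $x_2$. The same holds with
the indices exchanged. Also $\ip{u_1}{\phi(x_jx_j^*)u_2}=0$ for $j=1,2$. By
\eqref{sample} there are $a,b\in\C$ with
\[ \gamma^{-1}\phi[u_1,u_2;x_1,x_2]=
\begin{pmatrix}e_{11}&ae_{12}+be_{21}\\ \bar ae_{21}+\bar be_{12}&e_{22}\end{pmatrix}
\in C_2^* . \]
From $P_{\mathcal L}=\gamma^{-1}(x_1x_1^*+x_2x_2^*-cx_1x_2^*-\bar cx_2x_1^*)$ we get
$|a|+|b|\ge|ca+\bar cb|>1-\eps$. Conjugating by diagonal unitaries in both tensor
factors, we may assume $a,b\ge0$. Block-positivity at
$(e_1-e_2)\otimes(e_1+e_2)$ gives $a+b\le1$. Letting $\eps\to0$, we find $t$ with
$L_t\in C_2^*$. In the same way $L_s\in C_2$ for some $s$.

Now $L_t=\frac12\big(I_2\otimes P+\sigma_1\otimes\sigma_1
+(2t-1)\sigma_2\otimes\sigma_2+\sigma_3\otimes\sigma_3\big)$ is real symmetric, so
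\[ 0\le(L_s^{\sigma_2},L_t)=-1+(2s-1)(2t-1). \]
Therefore $s=t=0$ or $s=t=1$.
\end{proof}

Let $\Omega$ be the unit sphere of $\C^n$, with its uniform probability measure.

\begin{lemma}\label{eigen}
Let $C$ be tame and let $(P_x)_{x\in\Omega}$ be a continuous family of projections
in $M_n$. Suppose that for all $x,y\in\Omega$ there is $Z$ with $\|Z\|_2\ge1$ and
$\left(\begin{smallmatrix}\bar P_x&Z\\Z^*&\bar P_y\end{smallmatrix}\right)\in C_2^*$.
Then there are a ucp map $\phi:C\to B(\cH)$ with $\cH$ separable and a Borel map
$x\mapsto u_x\in\ker\phi(I-P_x)$ such that $u_x\ne0$ on a set of positive measure.
Moreover $u_x$ depends only on $P_x$.
\end{lemma}

\begin{proof}
Let $\pi$ be a unital complete order embedding of $C$, and fix $j\in\mathbb N$.
Apply Corollary~\ref{avg} with $d=1$, $D_x=\bar P_x$, $F_x=I+j(I-P_x)$ and $K=n$.
For $V_1$ and $V_2$ take two copies of the first $N$ terms of an equidistributed
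sequence in $\Omega$. Letting $N\to\infty$ shows that
\[ a_j=\int_\Omega\big(1+j\pi(I-P_x)\big)^{-1}dx \]
has norm at least $c=(4n^2)^{-2}$. The $a_j$ form a decreasing sequence of positive
elements of the separable $C^*$-algebra generated by $\pi(M_n)$. By weak$^*$
compactness, some state takes a value at least $c$ on every $a_j$. Let $\phi$ be
$\pi$ followed by the GNS representation of this state, and let $\xi$ be the cyclic
vector. Then
\[ u_x=\lim_j\big(1+j\phi(I-P_x)\big)^{-1}\xi \]
is the orthogonal projection of $\xi$ onto $\ker\phi(I-P_x)$. It is Borel in $x$,
and $\int\|u_x\|^2dx\ge c$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
The standard systems are self-dual and isomorphic to the $C^*$-algebra $M_n$, so
they are tame. Conversely, let $n\ge3$ and let $C$ be tame and super-homogeneous.

\emph{Step 1: the second level.} Let $P_x=I-xx^*$. Given $x,y\in\Omega$, choose a
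unit vector $\zeta$ orthogonal to both, and put $Z=\overline{\zeta\zeta^*}$. The
block matrix in Lemma~\ref{eigen} is then separable, so the lemma applies. It gives
$\phi$ and $u_x$ with $\phi(xx^*)u_x=0$. Since $\phi$ is unital, for some $a$ the
lines $\C x$ with $\phi(e_{aa})u_x\ne0$ form a Borel set of positive measure in
projective space. Apply Fubini's theorem in an affine chart $x_b=1$ with $b\ne a$.
It gives a two-dimensional subspace $\mathcal L\ni e_a$ that contains uncountably
many of these lines. As $P_{\mathcal L}\ge e_{aa}$, the system $C$ has many zeros.
So does $C^*$, by the same argument.

By Lemma~\ref{edge}, after replacing $C$ by $C^\Gamma$ if necessary,
$E_2\in C_2\cap C_2^*$. Every rank one element of $\Psd_2$ has the form $E_2^g$.
Hence $C_2$ and $C_2^*$ both contain $\Psd_2$, and so $C_2=C_2^*=\Psd_2$.

\emph{Step 2: all levels.} Now Lemma~\ref{eigen} also applies to $P_x=xx^*$, with
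$Z=\overline{xy^*}$. After normalizing, we get a new ucp map $\phi$ and unit vectors
$u_x$ with $\phi(xx^*)u_x=u_x$, for $x$ in a set of positive measure. For such $x$
we have $\ip{u_x}{\phi(a)u_x}=x^*ax$ for all $a\in M_n$.

Let $0<\eps<1$. Cover $\Omega\times\cH$ by countably many sets of diameter less than
$\eps$. One of them contains $(x,u_x)$ for a non-null set of $x$, and such a set
spans $\C^n$. We thus find a basis $\xi_1,\dots,\xi_n$ such that, with
$u_p=u_{\xi_p}$, all the numbers $\xi_p^*\xi_q$ and $\ip{u_p}{u_q}$ are within
$\eps$ of $1$.

Let $x_1,\dots,x_n$ be the dual basis and put $Y=\phi[u;x]\in C_n^*$. The $p$-th
diagonal block of $Y$ is $e_{pp}$. Each $2\times2$ principal block submatrix of $Y$
lies in $C_2^*=\Psd_2$. Hence the $(p,q)$ block is $c_{pq}e_{pq}$ for some scalar
$c_{pq}$. The identity $I=\sum_{a,b}(\xi_a^*\xi_b)x_ax_b^*$ gives
$\ip{u_p}{u_q}=c_{pq}\,\xi_p^*\xi_q$. So $c_{pq}\to1$ as $\eps\to0$, and
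$E_n\in C_n^*$. By symmetry $E_n\in C_n$. Thus $C$ and $C^*$ both contain $\Psd$,
which forces $C=\Psd$.
\end{proof}

\section{The case $n=2$}

In $\C^2$ two non-parallel vectors have no common nonzero orthogonal vector, so
Step~1 above is not available. We replace it by an approximate version that uses
subhomogeneity. In this section $n=2$.

For $\alpha,\beta>0$ and $s\ge0$ let
\[ W(\alpha,\beta,s)=\begin{pmatrix}\alpha e_{11}+\beta e_{22}&se_{12}\\
se_{21}&\beta e_{11}+\alpha e_{22}\end{pmatrix}. \]
For a super-homogeneous system $C$ define
\[ f_C(\alpha,\beta)=\max\{s\ge0:W(\alpha,\beta,s)\in C_2\},\qquad
\ell_C(\delta)=f_C(\delta,1). \]
The function $f_C$ is homogeneous of degree one and nondecreasing in each variable.
We have $f_C>0$ because $W(\alpha,\beta,0)$ is interior to $\Sep_2$, and
$f_C\le\alpha+\beta$ by block-positivity.

\begin{lemma}\label{f}
Let $C$ be super-homogeneous.
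\begin{enumerate}
\item If $Y\in C_2$ satisfies $Y_{11,11}Y_{22,22}\le\alpha^2$ and
$Y_{12,12}Y_{21,21}\le\beta^2$, then $|Y_{11,22}|\le f_C(\alpha,\beta)$.
\item $\ell_C(\delta)\,\ell_{C^{*\Gamma}}(\delta)\ge\delta$ for all $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Average $Y$ over conjugation by $\diag(1,z)\otimes\diag(1,\bar z)$, $|z|=1$. Only
the diagonal and the entries $Y_{11,22}$, $Y_{22,11}$ survive. Increase the diagonal
entries until both hypotheses are equalities. Conjugation by a suitable
$\diag(a,a^{-1})\otimes\diag(b,b^{-1})$, with $a,b>0$, and by a diagonal unitary in
the first factor now gives $W(\alpha,\beta,|Y_{11,22}|)$. All these operations
preserve $C_2$.

(2) For $Y\in C_2$ put $\mu=Y_{11,11}+Y_{22,22}+\delta(Y_{12,12}+Y_{21,21})$. Part
(1), with $(\alpha,\beta)=(\mu'/2,\mu'/(2\delta))$ and $\mu'\downarrow\mu$, gives
$2|Y_{11,22}|\le\mu\,\ell_C(\delta)/\delta$. So for $s=\delta/\ell_C(\delta)$,
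\[ (Y,W(1,\delta,s))=\mu+2s\operatorname{Re}Y_{11,22}\ge0 . \]
Thus $W(1,\delta,s)\in C_2^*$. Finally,
$(W(1,\delta,s)^\Gamma)^{\sigma_1}=W(\delta,1,s)$.
\end{proof}

Fix $k$. Let $\mathfrak S$ be the class of super-homogeneous systems $C$ on $M_2$ such
that $C$ and $C^*$ are $k$-subhomogeneous. It is closed under $*$ and $\Gamma$, and its
members are tame.

Let $\mathcal P$ be the space of polynomials in $(x,\bar x)$, $x\in\C^2$, that are
homogeneous of bidegree $(k,k)$. It has dimension $q=(k+1)^2$. Put $N=64^2q$. Fix sets
$V_1,V_2$ of $N$ unit vectors each, such that $|x^*y|\le\frac12$ for $x\in V_1$ and
$y\in V_2$, and such that no nonzero element of $\mathcal P$ vanishes at $q$ points of
$V=V_1\cup V_2$. Generic points near $e_1$ and $e_2$ will do.

For $\delta\ge0$ and $\eps>0$, call a unital positive map $\phi:M_2\to M_k$
\emph{$(\delta,\eps)$-degenerate} if there are $x\in V$, a $q$-element set
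$Q\subseteq V$, and vectors $u_y\in\C^k$ such that
\begin{equation}\label{deg}
\|u_y\|\le1,\qquad\ip{u_y}{\phi(yy^*)u_y}\le\delta,\qquad
\|\phi(xy^*)u_y\|\ge\eps\qquad(y\in Q).
\end{equation}

\begin{lemma}\label{leaves}
Let $C\in\mathfrak S$, $0<\delta\le1$ and $\ell=\ell_{C^*}(\delta)$. Then there is a
$(\delta,\ell/64)$-degenerate ucp map $\phi:C\to M_k$ for which the vectors in
\eqref{deg} also satisfy $f_{C^*}(\delta,\|u_y\|)\ge\ell/64$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{star} with
\[ F_x=I+\delta^{-1}xx^*,\qquad \bar D_x=2(\delta I+I-xx^*),\qquad G_{xy}=xy^* . \]
Then $(F_x,D_x)=4(1+\delta)\le8$. For $x\in V_1$ and $y\in V_2$, let $x',y'$ be the
basis dual to $x,y$. Its vectors have squared norm at most $2$. Let $h$ have columns
$x',y'$. Then $W(\delta,1,\ell)^{\bar h}\in C_2^*$ is the entrywise conjugate of
\[ \begin{pmatrix}\delta x'x'^*+y'y'^*&\ell\,x'y'^*\\
\ell\,y'x'^*&x'x'^*+\delta y'y'^*\end{pmatrix}. \]
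The diagonal blocks here are at most $\bar D_x$ and $\bar D_y$. So \eqref{links} holds
with $Z_{xy}=\ell\,\overline{x'y'^*}$, and $(G_{xy},Z_{xy})=\ell$.

By (F3) we may take $\pi$ to be the direct sum over the compact set of all ucp maps
$C\to M_k$. Lemma~\ref{star} then gives one such map $\phi$ and a point $x\in V$ with
\[ \frac1N\sum_{y\sim x}\beta_y^2\ge\frac{\ell^2}{32^2},\qquad\text{where }
\beta_y=\|\phi(F_x)^{-1/2}\phi(xy^*)\phi(F_y)^{-1/2}\| . \]
Write $\beta_y=|\ip{w_y}{\phi(xy^*)u_y}|$ with
$\ip{w_y}{\phi(F_x)w_y}=\ip{u_y}{\phi(F_y)u_y}=1$. In particular
$\|w_y\|,\|u_y\|\le1$. The matrix $Y=\phi[w_y,u_y;x,y]\in C_2^*$ satisfies
\[ Y_{11,11}\le\delta,\qquad Y_{22,22}\le\delta,\qquad Y_{12,12}\le1,\qquad
Y_{21,21}\le\|u_y\|^2 . \]
By Lemma~\ref{f}(1), $\beta_y\le f_{C^*}(\delta,\|u_y\|)\le\ell$. Hence at least
$3N/64^2\ge q$ points $y$ have $\beta_y\ge\ell/64$. Let $Q$ consist of $q$ of them.
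\end{proof}

\begin{lemma}\label{blow}
There is $r>0$ such that, for all sufficiently small $\eps>0$, every
$(\eps^r,\eps)$-degenerate map $\phi$ satisfies
\begin{equation}\label{near}
\big\|\phi[u_1,u_2,u_3;x_1,x_2]-\Theta_t\big\|<\eps t
\quad\text{for some }t\in(0,1],\ u_p\in\C^k,\ x_a\in\C^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: every $(0,\eps)$-degenerate map satisfies \eqref{near}.} Let $r_0$ be the
maximal rank of $\phi(yy^*)$ for $y\in\C^2$. Some minor of size $r_0$, multiplied by
$\|y\|^{2(k-r_0)}$, is a nonzero element of $\mathcal P$. So the rank equals $r_0$ at
some $y\in Q$. Let $y'$ be a unit vector orthogonal to $y$, and put
\[ A=\phi(yy^*),\qquad B=\phi(y'y^*),\qquad u=u_y/\|u_y\| . \]
By \eqref{deg}, $Au=0$ and $Bu\ne0$. With $H(z)=zB+\bar zB^*$, the matrix
\[ \phi\big((y+zy')(y+zy')^*\big)=A+H(z)+|z|^2(1-A) \]
is positive and has rank at most $r_0$, for all $z\in\C$.

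Let $\Pi$ be the projection onto $\ker A$, and let $A^+$ be the Moore--Penrose inverse
of $A$. Positivity for small $z$ gives $\Pi B\Pi=0$. For small $z$ the compression to
$\operatorname{ran}A$ is invertible, so by the rank bound its Schur complement
vanishes. The terms of second order give
\[ |z|^2\Pi=\Pi H(z)A^+H(z)\Pi\qquad(z\in\C). \]
Put $u_2=A^+B^*u$ and $u_3=A^+Bu$, so that $Au_2=B^*u$ and $Au_3=Bu$. Evaluating the
last identity at $u$ gives $|z|^2=\ip{\bar zu_2+zu_3}{A(\bar zu_2+zu_3)}$ for all $z$.
Hence, for some $t\in[0,1]$,
\[ \ip{u_2}{Au_3}=0,\qquad\ip{u_2}{Au_2}=1-t,\qquad\ip{u_3}{Au_3}=t . \]
Since $Bu\ne0$, we have $t>0$.

For $s>0$ take $u_1=u/s$, $x_1=sy'$ and $x_2=y$. The $(p,p')$ block of
$\phi[u_1,u_2,u_3;x_1,x_2]$ is
\[ \begin{pmatrix}s^2\ip{u_p}{(1-A)u_{p'}}&s\ip{u_p}{Bu_{p'}}\\
s\ip{u_p}{B^*u_{p'}}&\ip{u_p}{Au_{p'}}\end{pmatrix}. \]
By the relations above, together with $Au=0$ and $\ip{u}{Bu}=0$, these blocks converge
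to those of $\Theta_t$ as $s\to0$. This proves \eqref{near}.

\emph{Step 2.} Fix $\eps$. The sets of $(\delta,\eps)$-degenerate maps are compact. As
$\delta\downarrow0$ they decrease to the set of $(0,\eps)$-degenerate maps, because the
data in \eqref{deg} range over a compact set. Condition \eqref{near} is open in $\phi$.
By Step~1, therefore,
\[ \Delta(\eps)=\sup\{\delta\in[0,1]:\text{every $(\delta,\eps)$-degenerate map
satisfies \eqref{near}}\} \]
is positive. By the Tarski--Seidenberg theorem, $\Delta$ is a semialgebraic function.
A semialgebraic function of one real variable grows at most polynomially at infinity
\cite[Proposition 2.6.1]{BCR}. Applying this to $s\mapsto1/\Delta(1/s)$ gives $r$ with
$\Delta(\eps)>\eps^r$ for all small $\eps$.
\end{proof}

\begin{prop}\label{two}
Every $C\in\mathfrak S$ is standard.
\end{prop}

\begin{proof}
Call $\phi:M_2\to M_k$ \emph{singular} if $\det\phi(yy^*)=0$ for all $y\in\C^2$. It
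suffices to show that every $C\in\mathfrak S$ has a singular ucp map into $M_k$. Indeed,
$C$ and $C^*$ then have many zeros. By Lemma~\ref{edge}, and since $n=2$, they contain
the same standard system. By duality $C$ equals that system.

Suppose that $C$ has no singular ucp map into $M_k$. Then neither has $C^\Gamma$. The
function $y\mapsto\det\phi(yy^*)$ lies in $\mathcal P$. So, by compactness, there is
$\eta\in(0,1]$ with the following property: for every ucp map $\phi$ from $C$ or
$C^\Gamma$ to $M_k$ and every $q$-element set $Q\subseteq V$, some $y\in Q$ has
$\phi(yy^*)\ge\eta$. For this $y$, \eqref{deg} forces $\|u_y\|\le\sqrt{\delta/\eta}$.

Put $\Lambda=64\eta^{-1/2}$. Lemma~\ref{leaves}, applied to $C$ and $C^\Gamma$, shows
that for $S\in\{C^*,C^{*\Gamma}\}$ and $0<\delta\le1$,
\[ \ell_S(\delta)\le64f_S\big(\delta,\sqrt{\delta/\eta}\big)
\le\Lambda\sqrt\delta\;\ell_S(\sqrt\delta). \]
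Let $\delta_j=2^{-2^j}$. Since $\ell_S(\delta_0)\le3\delta_0$, induction gives
$\ell_S(\delta_j)\le3\Lambda^j\delta_j$. By Lemma~\ref{f}(2),
\[ \ell_C(\delta_j)\ge\tfrac13\Lambda^{-j}\qquad\text{and}\qquad
\ell_{C^\Gamma}(\delta_j)\ge\tfrac13\Lambda^{-j}. \]

Now let $S\in\{C,C^\Gamma\}$ and $\eps_j=\Lambda^{-j}/192$. Lemma~\ref{leaves}, applied
to $S^*$, gives $(\delta_j,\eps_j)$-degenerate ucp maps $S^*\to M_k$. For large $j$ we
have $\delta_j\le\eps_j^r$. So Lemma~\ref{blow} and \eqref{sample} give $X_j\in S_3$ and
$t_j\in(0,1]$ with
\[ \|X_j-\Theta_{t_j}\|<\eps_jt_j . \]
As $I$ is interior to $\Sep_3$, there is a constant $c>0$ such that
$\Theta_{t_j}^g+c\eps_jt_jI\in S_3$ for all contractions $g$. Lemma~\ref{circle} yields
$\kappa(1-t_j)\le c\eps_j$. Thus $t_j\to1$ and $\Theta_1\in S_3$. Deleting the middle
block row and column gives $E_2^\Gamma\in S_2$.

This holds for both $S=C$ and $S=C^\Gamma$. So $C_2$ contains $E_2^\Gamma$ and $E_2$,
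and hence $C\supseteq\Dec$. This contradicts Theorem~\ref{D}.
\end{proof}

\section{Proofs of Theorem \ref{A} and the corollaries}

\begin{proof}[Proof of Theorem \ref{A}]
Part (1) follows from Theorem~\ref{Cthm} and (F1) if $n\ge3$, and from
Proposition~\ref{two} if $n=2$.

For (2), put $C^+=C^{[k]}$ and $C^-=((C^*)^{[k]})^*$. These are super-homogeneous systems
with $C^-\subseteq C\subseteq C^+$, and all three agree up to level $k$. If $C^-=C^+$,
then $C$ and $C^*$ are $k$-subhomogeneous by (F3), contrary to (1). So there are $m$,
$X\in C_m^+$ and $Y\in(C_m^-)^*$ with $(X,Y)<0$.

For $s>0$ let $C^{(s)}_l$ be the closed convex cone generated by $C_l^-$ and all matrices
$(A\otimes g)(X+sI)(A\otimes g)^*$ with $A\in M_{l,m}$ and $g\in M_n$. Then $C^{(s)}$ is a
super-homogeneous system between $C^-$ and $C^+$, and it decreases as $s$ increases. For
$s,u\ge0$ let
\[ \mu(s,u)=\min\big\{\big(T(X+sI)T^*,\,Y+uI\big):
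T=A\otimes g,\ A\in M_m,\ g\in M_n,\ \|A\|_2=\|g\|_2=1\big\}. \]
The expression being minimized equals
\[ (TXT^*,Y)+s\,(TT^*,Y)+u\Tr(TXT^*)+su . \]
The two middle coefficients are nonnegative, because $X$ and $Y$ are block-positive. Hence
the continuous function $\mu$ is strictly increasing in $s$ when $u>0$, and it tends to
infinity with $u$ when $s>0$. Since $\mu(0,0)<0$, there is $s_0>0$ with $\mu(s,0)<0$ for
$s\le s_0$.

Let $0<s<s'\le s_0$. Choose $u>0$ with $\mu(s',u)=0$. Then $\mu(s,u)<0$. So $Y+uI$ lies in
the dual cone of $C_m^{(s')}$ but not in that of $C_m^{(s)}$. Therefore
$C^{(s')}\subsetneq C^{(s)}$.

Finally, a unital order automorphism of $M_n$ is a unitary conjugation, possibly composed
with transposition \cite{Kad}. So two isomorphic super-homogeneous systems are either equal
or exchanged by $\Gamma$. As $\Gamma$ is an involution, neither can strictly contain the
other. The systems $C^{(s)}$, $0<s\le s_0$, are therefore pairwise non-isomorphic.
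\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
If $C_n=\Psd_n$, then $E_n\in C_n\cap C_n^*$, and so $C=\Psd$. Applying $\Gamma$ gives
uniqueness for the completely copositive maps.

Let $\mathcal K$ be any other mapping cone and let $K$ be its cone of Choi matrices. As in
\cite{JS}, $K$ is closed, lies between the separable and the block-positive matrices, and
is invariant under conjugation by all $A\otimes g$. Hence the cones
\[ C_m=\{X=X^*:(A\otimes I)X(A\otimes I)^*\in K\text{ for all }A\in M_{n,m}\} \]
form a super-homogeneous system with $C_n=K$. It is not standard. Apply
Theorem~\ref{A}(2) with $k=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
The systems $\mathrm{OMIN}_r(M_n)=\Psd^{[r]}$ and
$\PPT\cong\{a\oplus a^T:a\in M_n\}\subseteq M_{2n}$ are subhomogeneous, hence exact. By
Theorem~\ref{D}, neither $\PPT$ nor $\mathrm{OMIN}_1(M_2)$ is tame. For $n\ge3$ and $r<n$,
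the system $\mathrm{OMIN}_r(M_n)$ strictly contains $\Psd$, because there are $r$-positive
maps on $M_n$ that are not cp \cite{Ch}. So it is not standard, and by Theorem~\ref{Cthm}
it is not tame. Thus the duals $\mathrm{OMAX}_r(M_n)$ and $\Dec$ are not exact. The
statements about lifting follow from (F2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMPR} G.~Aubrun, K.~R.~Davidson, A.~M\"uller-Hermes, V.~I.~Paulsen and
M.~Rahaman, \emph{Completely bounded norms of $k$-positive maps}, arXiv:2401.12352.

\bibitem{BN} M.~Berger and T.~Netzer, \emph{Abstract operator systems over the cone of
positive semidefinite matrices}, arXiv:2109.14453.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry},
Springer, 1998.

\bibitem{Ch} M.-D.~Choi, \emph{Positive linear maps on $C^*$-algebras}, Canad. J. Math.
24 (1972).

\bibitem{DN} M.~Dannem\"uller and T.~Netzer, \emph{On subhomogeneous operator systems},
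arXiv:2606.25531.

\bibitem{HP} U.~Haagerup and G.~Pisier, \emph{Bounded linear operators between
$C^*$-algebras}, Duke Math. J. 71 (1993).

\bibitem{HHH} M.~Horodecki, P.~Horodecki and R.~Horodecki, \emph{Separability of mixed
states: necessary and sufficient conditions}, Phys. Lett. A 223 (1996).

\bibitem{Ho} P.~Horodecki, \emph{Separability criterion and inseparable mixed states with
positive partial transposition}, Phys. Lett. A 232 (1997).

\bibitem{JKPP} N.~Johnston, D.~W.~Kribs, V.~I.~Paulsen and R.~Pereira, \emph{Minimal and
maximal operator spaces and operator systems in entanglement theory}, J. Funct. Anal. 260
(2011).

\bibitem{JS} N.~Johnston and E.~St{\o}rmer, \emph{Mapping cones are operator systems},
Bull. London Math. Soc. 44 (2012). Numbering refers to arXiv:1102.2012.

\bibitem{JP} M.~Junge and G.~Pisier, \emph{Bilinear forms on exact operator spaces and
$B(H)\otimes B(H)$}, Geom. Funct. Anal. 5 (1995).

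\bibitem{Kad} R.~V.~Kadison, \emph{A generalized Schwarz inequality and algebraic
invariants for operator algebras}, Ann. of Math. 56 (1952).

\bibitem{Ka} A.~S.~Kavruk, \emph{Nuclearity related properties in operator systems},
J. Operator Theory 71 (2014); arXiv:1107.2133.

\bibitem{KPTT} A.~S.~Kavruk, V.~I.~Paulsen, I.~G.~Todorov and M.~Tomforde,
\emph{Quotients, exactness, and nuclearity in the operator system category}, Adv. Math.
235 (2013); arXiv:1008.2811.

\bibitem{Ne} T.~Netzer, \emph{Non-subhomogeneity of minimal operator systems over positive
semidefinite and Lorentz cones}, arXiv:2608.24648.

\bibitem{PP} B.~Passer and V.~I.~Paulsen, \emph{Matrix range characterizations of operator
system properties}, arXiv:1912.06279.

\bibitem{PS} G.~Pisier and D.~Shlyakhtenko, \emph{Grothendieck's theorem for operator
spaces}, Invent. Math. 150 (2002).

\bibitem{Wa} S.~Wassermann, \emph{On tensor products of certain group $C^*$-algebras},
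J. Funct. Anal. 23 (1976).

\bibitem{Xh} B.~Xhabli, \emph{The super operator system structures and their applications
in quantum entanglement theory}, J. Funct. Anal. 262 (2012).

\end{thebibliography}

\end{document}
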